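\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^3}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\cell}{\mathcal{C}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}

\title[The critical periodic Schr\"odinger equation in dimension $3$]{Ground states of the critical periodic Schr\"odinger equation in dimension $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a bounded periodic potential in $\R^3$ and let $(\alpha,\beta)$ be a spectral gap of $-\Delta+V$. We study the Sobolev-critical equation
\[ -\Delta u+(V-\la)u=u^5,\qquad u\in H^1(\R^3),\quad \la\in(\alpha,\beta). \]
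In dimensions $n\ge4$, Chabrowski and Szulkin proved in 2002 that the critical equation has a non-zero solution below the Sobolev energy at every point of every bounded gap. The case $n=3$ was left open. We show that their theorem is false for $n=3$, and we prove what replaces it. Each gap has a threshold $\la_*\in[\alpha,\beta]$: ground states exist above it and do not exist below it. For some smooth potentials $\la_*$ is an interior point of a bounded gap, and the range of non-existence fills as large a proportion of that gap as one wishes. On the other hand, an arbitrarily $L^{3/2}$-small change of any potential produces ground states throughout a given bounded gap. Below the spectrum, ground states exist exactly when the mass of the Green's function is positive somewhere, and this happens on a non-empty interval for every non-constant $V$.
\end{abstract}

\maketitle
\tableofcontents

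\section{Introduction and statement of the results}

\subsection{Ground states of the critical periodic Schr\"odinger equation}
Let $\Gamma\subset\R^3$ be a lattice with closed fundamental parallelepiped $\cell$, and let $V\in L^\infty(\R^3)$ be $\Gamma$-periodic. All functions are real-valued. We write $H=-\Delta+V$ and call \emph{gap} a connected component $I=(\alpha,\beta)$ of $\R\setminus\sigma(H)$. One gap, the \emph{lowest} one, has $\alpha=-\infty$, and the others are bounded. For $\la\in I$ we consider
\begin{equation}\label{eq}
-\Delta u+(V-\la)u=u^5,\qquad u\in H^1(\R^3).
\end{equation}
Its solutions are the critical points of
\[ J_\la(u)=\frac12Q_\la(u)-\frac16\int u^6,\qquad\text{where}\quad Q_\la(u)=\int|\nabla u|^2+(V-\la)u^2, \]
and they satisfy $J_\la(u)=\frac13\int u^6$. Let $H^1(\R^3)=E^-\oplus E^+$ be the splitting given by the parts of $\sigma(H)$ below and above $I$. The \emph{ground state level}, or Nehari--Pankov level \cite{Pankov,SzulkinWeth}, is
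\begin{equation}\label{level}
c(\la)=\inf_{e\in E^+\setminus\{0\}}\ \sup_{E^-\oplus\R e}J_\la .
\end{equation}
Every non-zero solution has energy at least $c(\la)$. A \emph{ground state} is a solution with energy exactly $c(\la)$. We denote by
\[ S=\inf_{u\ne0}\frac{\|\nabla u\|_2^2}{\|u\|_6^2}=\frac34(2\pi^2)^{2/3} \]
the Sobolev constant. Up to multiples, translations and dilations, its only extremal is $U(x)=3^{1/4}(1+|x|^2)^{-1/2}$, which satisfies $-\Delta U=U^5$ and $\int U^6=S^{3/2}$ \cite{Aubin,Talenti}.

\medskip

For subcritical powers, solutions and ground states exist at every point of every gap; see \cite{AlamaLi,TroestlerWillem,KryszewskiSzulkin,Pankov,SzulkinWeth}. The critical power in $\R^n$ was treated for $n\ge4$ by Chabrowski and Szulkin \cite{CS}. For every continuous periodic $V$ and every $\la$ in a bounded gap they placed a linking level strictly below the energy of the Sobolev extremal, and obtained from it a non-zero solution below that energy. Schechter and Zou \cite{SchechterZou} allowed more general nonlinearities, again for $n\ge4$. The estimates of \cite{CS} break down when $n=3$, and we know of no earlier existence or non-existence result for ground states of \eqref{eq} in a bounded gap.

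On bounded domains of $\R^3$ more is known. Br\'ezis and Nirenberg \cite{BN} found that a threshold appears, and Druet \cite{Druet} identified it, for coercive operators, through the regular part of the Green's function. Cheikh Ali and Premoselli \cite{CP} showed that positivity of this regular part still gives least-energy solutions between two Dirichlet eigenvalues. There it is automatically positive just below each eigenvalue, because the resolvent has a pole. For \eqref{eq} the spectrum is continuous, so no such pole is available, and in a bounded gap $E^-$ has infinite dimension.

\medskip

We define the \emph{mass} $m_\la$ by the expansion
\[ (H-\la)^{-1}(x,y)=\frac1{4\pi|x-y|}+m_\la(x)+o(1)\quad\text{as }y\to x. \]
It is a continuous periodic function (see Appendix \ref{app}). Our first result holds for every potential and every gap.

\begin{theo}\label{th:threshold}
Let $I=(\alpha,\beta)$ be a gap. There is $\la_*\in[\alpha,\beta]$ with the following properties.
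\begin{enumerate}
\item If $\la_*<\la<\beta$, then \eqref{eq} has a ground state $u$, and $\int u^6<S^{3/2}$. The function $c$ is continuous in $I$ and strictly decreasing in $(\la_*,\beta)$.
\item If $\alpha<\la<\la_*$, then $c(\la)=\frac13S^{3/2}$ and every non-zero solution of \eqref{eq} satisfies $\int u^6>S^{3/2}$. In particular there is no ground state.
\item If $\la\in I$ and $\max m_\la>0$, then $\la>\la_*$.
\item If $\la_*\in I$ and there is no ground state for $\la=\la_*$, then $\max m_{\la_*}=0$.
\end{enumerate}
\end{theo}

In these terms, the theorem of Chabrowski and Szulkin would extend to $n=3$ if one had $\la_*=\alpha$ in every bounded gap. Our main result is that this is false, although it becomes true after a small perturbation of the potential.

\begin{theo}\label{th:bounded}
Let $\delta>0$.
\begin{enumerate}
\item There is a smooth $\mathbb Z^3$-periodic potential with a bounded gap $(\alpha,\beta)$ in which
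\[ \alpha<\la_*<\beta\qquad\text{and}\qquad \beta-\la_*<\delta(\beta-\alpha). \]
\item Let $V$ be any bounded periodic potential with a bounded gap $(\alpha,\beta)$. There is a smooth $\Gamma$-periodic $w\ge0$, with $\|w\|_{L^{3/2}(\cell)}<\delta$, such that $-\Delta+V-w$ has a gap $(\alpha',\beta')$ with $|\alpha'-\alpha|+|\beta'-\beta|<\delta$ at every point of which a ground state exists.
\end{enumerate}
\end{theo}

Subtracting a constant from the potential in (1) gives the following.

\begin{corol}\label{cor}
There is a smooth $\mathbb Z^3$-periodic $V$ such that $0$ lies in a bounded gap of $-\Delta+V$ and the equation $-\Delta u+Vu=u^5$ has no ground state, and no non-zero solution in $H^1(\R^3)$ with $\int u^6\le S^{3/2}$.
\end{corol}

In the lowest gap we identify the threshold and decide what happens at it.

\begin{theo}\label{th:lowest}
Let $\beta=\inf\sigma(H)$ and $I=(-\infty,\beta)$. For $\la\in I$,
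\[ \eqref{eq}\text{ has a ground state}\iff\la>\la_*\iff\max m_\la>0. \]
Moreover $\la_*\ge\operatorname{ess\,inf}V$, and $\la_*<\beta$ if and only if $V$ is not constant.
\end{theo}

These theorems concern ground states and solutions up to the Sobolev energy. We do not decide whether \eqref{eq} has solutions of higher energy when $\la<\la_*$. Two further questions are listed at the end of Section \ref{sec:main}.

\subsection{Strategy of proof of Theorems \ref{th:threshold}, \ref{th:bounded} and \ref{th:lowest}}
A solution $u$ of \eqref{eq} is an eigenfunction of $H-\la$ for the weight $u^4$. We minimise the least positive weighted eigenvalue over all weights of unit $L^{3/2}$ norm, and call the infimum $\mu(\la)$. Minimisation over weights was introduced for the conformal Laplacian by Ammann and Humbert \cite{AH}, developed in \cite{HPP}, and applied to the non-coercive Br\'ezis--Nirenberg problem in \cite{CP}. Here infinitely many eigenvalues may be negative, so the min-max formulas of these papers do not apply. We use the resolvent instead, as in the dual variational method \cite{AlamaLi,AmbrosettiStruwe}. We prove that $c(\la)=\frac13\mu(\la)^{3/2}$ and that a ground state exists when $\mu(\la)<S$.

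For Theorem \ref{th:bounded}(1) we have to prove an inequality with the exact constant $S$ for a strongly indefinite form. The main step is a sharp Sobolev--Poincar\'e inequality on $\Sph$. It provides a potential well that binds a state, but whose quadratic form satisfies the sharp Sobolev inequality on a hyperplane. We repeat this well periodically and separate the copies by barriers that absorb the localisation error.

\subsection{Structure of the paper}
Section \ref{sec:weights} defines $\mu(\la)$ and relates it to $c(\la)$. Section \ref{sec:min} contains the compactness arguments. Section \ref{sec:strict} gives three conditions that imply $\mu(\la)<S$, and Section \ref{sec:equality} deals with the case $\mu(\la)=S$. The theorems are proved in Section \ref{sec:main}. Appendix \ref{app}, which is independent of the rest, collects the facts on the resolvent and the mass that we use.

\section{Weighted eigenvalues and their properties}\label{sec:weights}

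We fix a gap $I$ and write $\langle f,g\rangle=\int fg$. For $\la\in I$ the resolvent $R_\la=(H-\la)^{-1}$ maps $H^{-1}$ to $H^1$, hence $L^{6/5}$ to $L^6$, and it is smooth in $\la$ in operator norm. We also denote by $Q_\la$ the bilinear form associated with $Q_\la$. Completing the square gives
\begin{equation}\label{square}
\langle f,R_\la f\rangle=2\langle f,u\rangle-Q_\la(u)+Q_\la(u-R_\la f)\qquad\text{for } f\in L^{6/5},\ u\in H^1 .
\end{equation}
For $0\le W\in L^{3/2}$, let $\mu_\la(W)$ be the least $t>0$ for which $(H-\la)v=tWv$ has a non-zero solution $v\in H^1$, or $+\infty$ if there is none. We set
\[ \mu(\la)=\inf\big\{\mu_\la(W):\ W\ge0,\ \|W\|_{3/2}=1\big\}. \]

\begin{prop}\label{prop:dual}
For $\la\in I$ we have $0<\mu(\la)<\infty$,
\begin{equation}\label{dual}
\frac1{\mu(\la)}=\sup_{\|f\|_{6/5}=1}\langle f,R_\la f\rangle,
\end{equation}
and $c(\la)=\frac13\mu(\la)^{3/2}$.
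\end{prop}

\begin{proof}
Multiplication by $W^{1/2}\in L^3$ is compact from $H^1$ to $L^2$. Hence $W^{1/2}R_\la W^{1/2}$ is compact and self-adjoint in $L^2$. Its positive eigenvalues are the inverses of the positive weighted eigenvalues $t$, so that
\[ \frac1{\mu_\la(W)}=\sup_{\|g\|_2\le1}\langle W^{1/2}g,R_\la W^{1/2}g\rangle . \]
If $\|W\|_{3/2}=1$ and $\|g\|_2\le1$, then $\|W^{1/2}g\|_{6/5}\le1$. Conversely, every $f$ with $\|f\|_{6/5}=1$ is of this form, with $W=|f|^{4/5}$. The supremum in \eqref{dual} is finite, and it is positive, as one sees by taking $f=(H-\la)\vp$ with $\vp\in C_c^\infty$ and $Q_\la(\vp)>0$. This proves \eqref{dual}.

Let $\|f\|_{6/5}=1$ and $s=\langle f,R_\la f\rangle>0$. Since $Q_\la(R_\la f)=s$, the component $e$ of $R_\la f$ in $E^+$ is non-zero. Any $u\in E^-\oplus\R e$ can be written $u=tR_\la f+v$ with $v\in E^-$, and then
\[ Q_\la(u)=t^2s+2t\langle f,v\rangle+Q_\la(v)\le\frac{\langle f,u\rangle^2}{s}\le\frac{\|u\|_6^2}{s}. \]
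Thus $J_\la(u)\le\frac13s^{-3/2}$, and $c(\la)\le\frac13\mu(\la)^{3/2}$.

Now let $e\in E^+\setminus\{0\}$. The form $-Q_\la$ is coercive on $E^-$, so $J_\la$ is weakly upper semicontinuous on $E^-\oplus\R e$. The subset of this space where $J_\la\ge0$ is bounded. Indeed, along an unbounded sequence $(u_j)$ in it, the $e$-component of $u_j/\|u_j\|_{H^1}$ stays away from $0$. Its weak limits are then non-zero, so $\|u_j\|_6\ge C^{-1}\|u_j\|_{H^1}$ and $J_\la(u_j)\to-\infty$, which is absurd. Hence $J_\la$ has a maximiser $u\ne0$ on $E^-\oplus\R e$. With $f=u^5$, we have $Q_\la(u,v)=\langle f,v\rangle$ for all $v\in E^-\oplus\R e$. It follows that $Q_\la(u)=\int u^6$ and that $u-R_\la f\in E^+$. By \eqref{square} and \eqref{dual},
\[ \int u^6\le\langle f,R_\la f\rangle\le\frac1{\mu(\la)}\Big(\int u^6\Big)^{5/3}. \]
Therefore $J_\la(u)=\frac13\int u^6\ge\frac13\mu(\la)^{3/2}$.
\end{proof}

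In the lowest gap $E^-=\{0\}$, and comparison with \eqref{level} gives
\begin{equation}\label{coercive}
\mu(\la)=\inf_{u\in H^1\setminus\{0\}}\frac{Q_\la(u)}{\|u\|_6^2}\qquad\text{for }\la<\inf\sigma(H).
\end{equation}

\begin{prop}\label{prop:monotone}
The function $\mu$ is continuous and non-increasing in $I$, and $\mu\le S$. If $u\ne0$ solves \eqref{eq}, then
\begin{equation}\label{lower}
\int u^6\ge\mu(\la)^{3/2}\qquad\text{and}\qquad\int u^6>\mu(\la')^{3/2}\quad\text{for all }\la'\in(\la,\beta).
\end{equation}
\end{prop}

\begin{proof}
Continuity follows from \eqref{dual}. Monotonicity follows from
\[ \frac{d}{d\la}\langle f,R_\la f\rangle=\|R_\la f\|_2^2>0\qquad\text{for }f\ne0. \]
If $u\neq0$ is a solution and $f=u^5$, then $\int u^6=\langle f,R_\la f\rangle<\langle f,R_{\la'}f\rangle$, and \eqref{dual} gives \eqref{lower}.

Finally, let $x_0\in\R^3$ and $f_\ve=\ve^{-5/2}U^5((\cdot-x_0)/\ve)$. Then $\|f_\ve\|_{6/5}^2=S^{5/2}$ and $\langle f_\ve,(-\Delta)^{-1}f_\ve\rangle=S^{3/2}$. By Lemma \ref{lem:mass},
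\begin{equation}\label{expansion}
\langle f_\ve,R_\la f_\ve\rangle=\frac1S\|f_\ve\|_{6/5}^2+\ve\,m_\la(x_0)\Big(\int U^5\Big)^2+o(\ve)
\end{equation}
as $\ve\to0$. Hence $\mu(\la)\le S$.
\end{proof}

\section{Minimising the least positive weighted eigenvalue}\label{sec:min}

In this section we use the decomposition $R_\la=Y+K_\la$ of Lemma \ref{lem:resolvent}, where $Y=(-\Delta+1)^{-1}$ and $K_\la$ maps $L^{6/5}$ to $H^2$.

\subsection{Existence under a strict inequality}

\begin{lemma}\label{lem:compact}
Let $\la_j\to\la\in I$ and let $(u_j)$ be bounded in $L^6$. Assume that
\[ \|u_j-R_{\la_j}u_j^5\|_6\to0\qquad\text{and}\qquad\limsup_j\|K_{\la_j}u_j^5\|_6>0. \]
Then \eqref{eq} has a solution $u\ne0$ with $\int u^6\le\limsup_j\int u_j^6$.
\end{lemma}

\begin{proof}
By norm continuity we may replace $\la_j$ by $\la$. We pass to subsequences freely. The functions $k_j=K_\la u_j^5$ are bounded in $H^2$ and satisfy $\|k_j\|_6\le\|k_j\|_2^{1/3}\|k_j\|_\infty^{2/3}$, so $\|k_j\|_\infty$ stays away from $0$. Both $R_\la$ and $K_\la$ commute with translations by $\Gamma$. We may therefore assume that $\max_\cell|k_j|$ stays away from $0$.

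The sequence $R_\la u_j^5$ converges to some $u$ weakly in $H^1$ and almost everywhere. Then $u_j\to u$ almost everywhere, and so $u_j^5\rightharpoonup u^5$ in $L^{6/5}$. Hence $u=R_\la u^5$, which is \eqref{eq}. Moreover $k_j\to K_\la u^5$ weakly in $H^2$, and thus uniformly on $\cell$. This shows that $u\ne0$. Fatou's lemma gives the bound.
\end{proof}

\begin{prop}\label{prop:existence}
If $\la\in I$ and $\mu(\la)<S$, then \eqref{eq} has a ground state.
\end{prop}

\begin{proof}
Write $\mu=\mu(\la)$. The functional $\Phi(f)=\mu^{-1}\|f\|_{6/5}^2-\langle f,R_\la f\rangle$ is $C^1$, non-negative and $2$-homogeneous on $L^{6/5}$, and its infimum on the unit sphere is $0$. Ekeland's principle, followed by a normalisation, gives $f_j$ with $\|f_j\|_{6/5}=1$, $\Phi(f_j)\to0$ and $\Phi'(f_j)\to0$. The last condition means that
\[ \mu^{-1}f_j^{1/5}-R_\la f_j\to0\quad\text{in }L^6, \]
where $f_j^{1/5}$ is the real fifth root. So $u_j=\mu^{1/4}f_j^{1/5}$ satisfies $u_j-R_\la u_j^5\to0$ in $L^6$ and $\int u_j^6=\mu^{3/2}$. By \eqref{HLS},
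\[ \|K_\la f_j\|_6\ge\langle f_j,K_\la f_j\rangle\ge\frac1\mu-\frac1S+o(1). \]
Lemma \ref{lem:compact} gives a solution $u\ne0$ with $\int u^6\le\mu^{3/2}$. By \eqref{lower} and Proposition \ref{prop:dual} it is a ground state.
\end{proof}

\subsection{Behaviour at the threshold}

\begin{prop}\label{prop:blowup}
Let $\la\in I$ satisfy $\mu(\la)=S$, and assume that $\mu<S$ in $(\la,\beta)$. If \eqref{eq} has no ground state, then $\max m_\la\ge0$.
\end{prop}

\begin{proof}
Let $\la_j\downarrow\la$, let $u_j$ be a ground state for $\la_j$, and put $f_j=u_j^5$. Then $f_j\in L^1\cap L^{6/5}$ and $\int u_j^6\to S^{3/2}$.

\medskip

\textbf{Step 1: concentration.} We have $\|K_{\la_j}f_j\|_6\to0$, since otherwise Lemma \ref{lem:compact} and \eqref{lower} would give a ground state for $\la$. So $z_j=Yf_j$ satisfies $\|z_j-u_j\|_6\to0$, and
\[ \|\nabla z_j\|_2^2+\|z_j\|_2^2=\langle f_j,z_j\rangle=S^{3/2}+o(1)=S\|z_j\|_6^2+o(1). \]
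Thus $\|z_j\|_2\to0$, and $(z_j)$ is a minimising sequence for the Sobolev quotient. By Lions' theorem \cite{Lions}, such a sequence is relatively compact in $\dot H^1$ up to translations and dilations. After passing to a subsequence and changing signs, we find $x_j\in\R^3$ and $\ve_j>0$ such that
\[ v_j:=\ve_j^{1/2}u_j(x_j+\ve_j\,\cdot)\to U\quad\text{in }L^6, \]
and the same holds with $z_j$ in place of $u_j$. In particular $\|z_j\|_2\ge C^{-1}\ve_j$, so $\ve_j\to0$. By periodicity we may assume that $x_j\to x_0$.

\medskip

\textbf{Step 2: $v_j\to U$ in $L^5$.} Let $B_j$ be the ball of centre $x_j$ and radius $A\ve_j$. By Lemma \ref{lem:resolvent} and H\"older's inequality,
\[ \|u_j\|_4\le C\|u_j^5\|_{12/11}\le C|B_j|^{1/12}\|u_j\|_6^5+C\|u_j\|^4_{L^6(\R^3\setminus B_j)}\|u_j\|_4, \]
with $C$ independent of $A$ and $j$. By Step 1 we can fix $A$ so that the last term is at most $\frac12\|u_j\|_4$ for large $j$. Hence $\|u_j\|_4=O(\ve_j^{1/4})$, which says that $(v_j)$ is bounded in $L^4$. Interpolation between $L^4$ and $L^6$ gives the claim.

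\medskip

\textbf{Step 3: conclusion.} Since $u_j$ is a ground state, \eqref{HLS} gives
\[ \langle f_j,R_{\la_j}f_j\rangle=\frac{\|f_j\|_{6/5}^2}{\mu(\la_j)}>\frac{\|f_j\|_{6/5}^2}{S}\ge\langle f_j,(-\Delta)^{-1}f_j\rangle . \]
By Step 2, Lemma \ref{lem:mass} applies with $g_j=v_j^5$. It shows that the difference between the two ends equals $\ve_j\big(m_\la(x_0)(\int U^5)^2+o(1)\big)$. Hence $m_\la(x_0)\ge0$.
\end{proof}

\section{Proving the strict inequality $\mu(\la)<S$}\label{sec:strict}

The first criterion goes back to Schoen \cite{Schoen} for coercive operators. It was proved in \cite{CP,HPP} for operators with finitely many negative eigenvalues.

\begin{prop}\label{prop:positivemass}
If $\la\in I$ and $\max m_\la>0$, then $\mu(\la)<S$.
\end{prop}

\begin{proof}
Use \eqref{dual} and \eqref{expansion} at a point $x_0$ where $m_\la(x_0)>0$.
\end{proof}

The second criterion comes from averaging over the period cell.

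\begin{prop}\label{prop:bottom}
Let $\beta=\inf\sigma(H)$. If $V$ is not constant, then $\mu(\la)<S$ for all $\la<\beta$ close enough to $\beta$.
\end{prop}

\begin{proof}
The number $\beta$ is the lowest eigenvalue of $H$ on $\R^3/\Gamma$, and it has a positive periodic eigenfunction $\psi\in C^1$ (see \cite[Section XIII.16]{RS}). We normalise $\psi$ so that $\psi^2$ has mean $1$. Since $V$ is not constant, neither is $\psi$. Put $U_y=U(\cdot-y)$. By H\"older's inequality and its equality case,
\[ \int\psi^2U_y^6<\|\psi U_y\|_6^2\,\|U\|_6^4=S\|\psi U_y\|_6^2\qquad\text{for every }y. \]
The functions $y\mapsto\int\psi^2U_y^6$ and $y\mapsto\int\psi^2|\nabla U_y|^2$ both have mean $S^{3/2}$ over $\cell$. So for some $y$ the function $v=U_y$ satisfies
\[ \int\psi^2|\nabla v|^2<S\|\psi v\|_6^2 . \]
By density in $\dot H^1$ the same inequality holds for some $v\in C^\infty_c$, and its left-hand side then equals $Q_\beta(\psi v)$. Hence $Q_\la(\psi v)<S\|\psi v\|_6^2$ for $\la$ near $\beta$, and \eqref{coercive} applies.
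\end{proof}

The third criterion is local, and does not depend on the position of $\la$ in the gap.

\begin{prop}\label{prop:wells}
Let $\delta,\Lambda>0$. There is a smooth $\Gamma$-periodic $w\ge0$, with $\|w\|_{L^{3/2}(\cell)}<\delta$, such that the potential $V-w$ satisfies $\mu(\la)<S$ for all $\la\in[-\Lambda,\Lambda]\setminus\sigma(H-w)$.
\end{prop}

\begin{proof}
Fix $t\in(0,1)$ with $t\|U^4\|_{3/2}<\delta$. The inequality
\begin{equation}\label{local}
S\int\big(|\nabla\vp|^2-w_0\vp^2\big)>\|\Delta\vp+w_0\vp\|_{6/5}^2
\end{equation}
holds for $\vp=U$ and $w_0=tU^4$, because its two sides are then $(1-t)S^{5/2}$ and $(1-t)^2S^{5/2}$. Let $\zeta\in C^\infty_c$, with $0\le\zeta\le1$ and $\zeta=1$ near $0$, and let $\zeta_A=\zeta(\cdot/A)$. As $A\to\infty$ we have $\zeta_AU\to U$ in $\dot H^1$, $\zeta_AU^4\to U^4$ in $L^{3/2}$, and
\[ \|\Delta(\zeta_AU)-\Delta U\|_{6/5}=O(A^{-1/2}). \]
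So \eqref{local} holds for $\vp=\zeta_AU$ and $w_0=t\zeta_AU^4$, with $A$ large and now fixed.

Let $\vp_\ve=\ve^{-1/2}\vp(\cdot/\ve)$ and $w=\sum_{\gamma\in\Gamma}\ve^{-2}w_0((\cdot-\gamma)/\ve)$. For small $\ve$ the terms of this sum have disjoint supports, and $\|w\|_{L^{3/2}(\cell)}=\|w_0\|_{3/2}<\delta$. Put $f=(H-w-\la)\vp_\ve$. Since $\|\vp_\ve\|_2^2$ and $\|\vp_\ve\|_{6/5}$ are $O(\ve^2)$, we have
\[ \langle f,\vp_\ve\rangle=\int\big(|\nabla\vp|^2-w_0\vp^2\big)+O(\ve^2),\qquad\|f\|_{6/5}=\|\Delta\vp+w_0\vp\|_{6/5}+O(\ve^2), \]
uniformly for $|\la|\le\Lambda$. Thus $S\langle f,\vp_\ve\rangle>\|f\|^2_{6/5}$ for small $\ve$. If $\la\notin\sigma(H-w)$, then $\vp_\ve=(H-w-\la)^{-1}f$, and \eqref{dual} concludes the proof.
\end{proof}

\section{The equality case $\mu(\la)=S$}\label{sec:equality}

\subsection{A sharp Sobolev--Poincar\'e inequality}
Let $\rho(x)=2/(1+|x|^2)$, and let $\Pi:\R^3\to\Sph$ be the inverse stereographic projection, whose conformal factor is $\rho$. If $u=\rho^{1/2}\,v\circ\Pi$, then
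\begin{equation}\label{stereo}
\begin{aligned}
\int_{\R^3}|\nabla u|^2&=\int_{\Sph}\Big(|\nabla v|^2+\frac34v^2\Big), &\qquad \int_{\R^3}u^6&=\int_{\Sph}v^6,\\
\int_{\R^3}\rho^2u^2&=\int_{\Sph}v^2, & \int_{\R^3}\rho^{5/2}u&=\int_{\Sph}v .
\end{aligned}
\end{equation}
The next proposition says that, for functions of mean zero, the coefficient $\frac34$ in the Sobolev inequality on $\Sph$ can be replaced by a negative one. The proof bounds a kernel pointwise by the conformal Green's function, a device used for other operators in \cite{BFL,EvequozYesil}.

\begin{prop}\label{prop:sphere}
If $v\in H^1(\Sph)$ and $\int_{\Sph}v=0$, then
\[ \int_{\Sph}\Big(|\nabla v|^2-\frac14v^2\Big)\ge S\|v\|_{L^6(\Sph)}^2 . \]
Equivalently, for $u\in\dot H^1(\R^3)$,
\begin{equation}\label{well}
\int\rho^{5/2}u=0\quad\Longrightarrow\quad\int\big(|\nabla u|^2-\rho^2u^2\big)\ge S\|u\|_6^2 .
\end{equation}
\end{prop}

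\begin{proof}
On spherical harmonics of degree $p-1$, with $p\ge1$, the operator $-\Delta_{\Sph}+1-\omega^2$ acts as $p^2-\omega^2$. For $\omega\in\{\frac12,\frac32\}$ it is invertible, and its inverse $G_\omega$ has kernel
\[ \frac{\cos(\omega\theta)}{4\pi\sin\theta}, \]
where $\theta$ is the geodesic distance. Indeed, this function solves the radial equation, has the singularity $1/(4\pi\theta)$ at $\theta=0$, and is regular at $\theta=\pi$ because $\cos(\omega\pi)=0$. By \eqref{stereo} and duality, $\langle f,G_{1/2}f\rangle\le S^{-1}\|f\|_{6/5}^2$.

Let $G=\frac12(G_{1/2}+G_{3/2})$. Since $\cos\frac\theta2+\cos\frac{3\theta}2=2\cos\theta\cos\frac\theta2$, the kernel of $G$ is $\cos\theta$ times the positive kernel of $G_{1/2}$. Therefore
\begin{equation}\label{domination}
\langle f,Gf\rangle\le\langle|f|,G_{1/2}|f|\rangle\le S^{-1}\|f\|_{6/5}^2 .
\end{equation}
The eigenvalues of $G$ are
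\[ g_p=\frac12\Big(\frac1{p^2-\frac14}+\frac1{p^2-\frac94}\Big). \]
We have $g_1=\frac4{15}>0$, and $g_p\ge(p^2-\frac54)^{-1}$ for $p\ge2$ by convexity of $s\mapsto1/s$.

By density we may take $v$ smooth. Let $f=v^5$, and let $f_p,v_p$ be the components of $f,v$ of degree $p-1$. Since $v_1=0$, the Cauchy--Schwarz inequality gives
\[ \langle f,v\rangle^2\le\Big(\sum_{p\ge2}g_p\|f_p\|_2^2\Big)\Big(\sum_{p\ge2}\big(p^2-\tfrac54\big)\|v_p\|_2^2\Big)\le\langle f,Gf\rangle\int_{\Sph}\Big(|\nabla v|^2-\frac14v^2\Big). \]
Here $\langle f,v\rangle^2=\|v\|_6^{12}$, while $\langle f,Gf\rangle\le S^{-1}\|v\|_6^{10}$ by \eqref{domination}. This proves the inequality, and \eqref{well} follows from \eqref{stereo}.
\end{proof}

\subsection{A bounded gap with an interior threshold}
The following lemma estimates $\mu$ without knowledge of the spectral subspaces.

\begin{lemma}\label{lem:split}
Let $X,Z$ be linear subspaces with $X+Z=H^1(\R^3)$, and let $\kappa,\nu>0$. Assume that $Q_0\le-\kappa\|\cdot\|_2^2$ on $X$ and $Q_0\ge\nu\|\cdot\|_2^2$ on $Z$. Then $(-\kappa,\nu)\cap\sigma(H)=\emptyset$, and for $\la\in(-\kappa,\nu)$ the following hold.
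\begin{enumerate}
\item If $Q_\la\ge S\|\cdot\|_6^2$ on $Z$, then $\mu(\la)=S$.
\item If $\vp\in H^1$ satisfies $Q_\la(\vp)<S\|\vp\|_6^2$, and all elements of $X$ vanish near the support of $\vp$, then $\mu(\la)<S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=\min(\la+\kappa,\nu-\la)>0$. If $u=\xi+z\in H^2$, with $\xi\in X$ and $z\in Z$, then
\[ \langle(H-\la)u,z-\xi\rangle=Q_\la(z)-Q_\la(\xi)\ge\frac d2\big(\|\xi\|_2+\|z\|_2\big)^2 . \]
Hence $\|(H-\la)u\|_2\ge\frac d2\|u\|_2$. Since $H$ is self-adjoint, $\la\notin\sigma(H)$.

(1) Let $f\in L^{6/5}$ and write $R_\la f=\xi+z$. By \eqref{square} with $u=z$,
\[ \langle f,R_\la f\rangle=2\langle f,z\rangle-Q_\la(z)+Q_\la(\xi)\le2\|f\|_{6/5}\|z\|_6-S\|z\|_6^2\le\frac1S\|f\|_{6/5}^2 . \]
So $\mu(\la)\ge S$, and equality follows from Proposition \ref{prop:monotone}.

(2) Normalise $\|\vp\|_6=1$, let $f=S\vp^5$, and write $\vp-R_\la f=\xi+z$. We have $\langle f,\xi\rangle=Q_\la(\vp,\xi)=0$. By \eqref{square} with $u=\vp-\xi$,
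\[ \langle f,R_\la f\rangle=2S-Q_\la(\vp)-Q_\la(\xi)+Q_\la(z)>S=\frac1S\|f\|_{6/5}^2 . \qedhere \]
\end{proof}

We also need a result of Br\'ezis and Nirenberg \cite{BN}. If $B\subset\R^3$ is a ball of radius $a$ and $\la>\pi^2/(4a^2)$, then there is $\vp\in H^1_0(B)$ with
\begin{equation}\label{BNball}
\int_B\big(|\nabla\vp|^2-\la\vp^2\big)<S\|\vp\|_6^2 .
\end{equation}

\begin{prop}\label{prop:example}
There is $\kappa>0$ such that, for every large enough $a$, there is a smooth potential, periodic with respect to a cubic lattice, which has a bounded gap $(\alpha,\beta)$ with
\[ \alpha\le-\kappa,\qquad\frac{\pi^2}{4a^2}<\beta\le\frac{\pi^2}{a^2},\qquad\mu(0)=S,\qquad\mu<S\ \text{ in }\Big(\frac{\pi^2}{4a^2},\beta\Big). \]
\end{prop}

\begin{proof}
\textbf{Step 1: the potential.} By \eqref{stereo} with $v=1$, the quadratic form in \eqref{well} is negative at $u=\rho^{1/2}$. By density there are $r>0$, $\kappa>0$ and $\vp_0\in C^\infty_c(B(0,r))\setminus\{0\}$ with
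\[ \int\big(|\nabla\vp_0|^2-\rho^2\vp_0^2\big)=-\kappa\|\vp_0\|_2^2 . \]
By \eqref{well}, $\int\rho^{5/2}\vp_0\ne0$. Choose smooth functions $\chi,\eta$ with $\chi^2+\eta^2=1$, $\chi=1$ in $B(0,r+1)$ and $\eta=1$ outside $B(0,r+2)$. Let $C_0=\max(|\nabla\chi|^2+|\nabla\eta|^2)$.

Let $a\ge2$ be such that $\pi^2/(a+1)^2\le S|B(0,r+2)|^{-2/3}$, and fix $\nu$ with
\[ \frac{\pi^2}{4a^2}<\nu<\frac{\pi^2}{(a+1)^2}. \]
Take $\Gamma=L\mathbb Z^3$, with $L$ so large that $(-L/2,L/2)^3$ contains two disjoint closed balls $\overline B(0,r+2)$ and $\overline B(y_0,a+1)$. Let $V_M$ be equal to $0$ on $B(y_0,a+1)+\Gamma$ and to $M$ elsewhere. The bottom of the spectrum of $-\Delta+V_M$ is its lowest eigenvalue on $\R^3/\Gamma$. By Rellich's theorem this tends, as $M\to\infty$, to the first Dirichlet eigenvalue $\pi^2/(a+1)^2$ of $B(y_0,a+1)$. We fix $M>0$ with
\begin{equation}\label{VM}
-\Delta+V_M\ge\nu .
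\end{equation}
Finally, let $V$ be any smooth $\Gamma$-periodic function such that, in the cube $[-L/2,L/2]^3$,
\[ \begin{aligned}
&V=-\rho^2\ \text{ in }B(0,r),&\qquad&V\ge-\rho^2\ \text{ in }B(0,r+1),\\
&V=0\ \text{ in }B(y_0,a),&&V\ge0\ \text{ in }B(y_0,a+1),
\end{aligned} \]
and $V\ge M+C_0$ outside $B(0,r+1)\cup B(y_0,a+1)$.

\medskip

\textbf{Step 2: the splitting.} For $\gamma\in\Gamma$ let $\chi_\gamma=\chi(\cdot-\gamma)$ and $\ell_\gamma(u)=\int\rho^{5/2}(\cdot-\gamma)\chi_\gamma u$. Define
\[ X=\Big\{\sum_{\gamma}t_\gamma\vp_0(\cdot-\gamma):\ \sum_\gamma t_\gamma^2<\infty\Big\},\qquad Z=\big\{u\in H^1:\ \ell_\gamma(u)=0\text{ for all }\gamma\big\}. \]
For $u\in H^1$ the numbers $t_\gamma=\ell_\gamma(u)/\ell_0(\vp_0)$ are square summable, and $u-\sum t_\gamma\vp_0(\cdot-\gamma)$ belongs to $Z$. So $X+Z=H^1$. By construction $Q_0=-\kappa\|\cdot\|_2^2$ on $X$.

Let $\chi_\infty$ be the periodic function equal to $\eta$ in the cube. Then $\sum_i\chi_i^2=1$, where $i$ runs over $\Gamma\cup\{\infty\}$. The IMS localisation formula, obtained by expanding the gradients, reads
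\begin{equation}\label{IMS}
Q_0(u)=\sum_i\int\Big(|\nabla(\chi_iu)|^2+\widetilde V(\chi_iu)^2\Big),\qquad\widetilde V=V-\sum_i|\nabla\chi_i|^2 .
\end{equation}
The function $\sum_i|\nabla\chi_i|^2$ is at most $C_0$. It is supported in the shells $r+1\le|x-\gamma|\le r+2$, where $V\ge M+C_0$. Hence $\widetilde V\ge-\rho^2(\cdot-\gamma)$ on the support of $\chi_\gamma$, and $\widetilde V\ge V_M\ge0$ on the support of $\chi_\infty$.

Let $u\in Z$. We claim that the $i$-th term of \eqref{IMS} is at least
\[ \max\big(S\|\chi_iu\|_6^2,\ \nu\|\chi_iu\|_2^2\big). \]
For $i\in\Gamma$ the first bound is \eqref{well}. The second follows from the first by H\"older's inequality, since $\nu\le S|B(0,r+2)|^{-2/3}$. For $i=\infty$ the two bounds are Sobolev's inequality and \eqref{VM}. Now $\sum_i\|\chi_iu\|_2^2=\|u\|_2^2$, and $\sum_i\|\chi_i^2u^2\|_3\ge\|u^2\|_3$ by the triangle inequality. Summing over $i$ gives
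\[ Q_0(u)\ge\nu\|u\|_2^2\qquad\text{and}\qquad Q_0(u)\ge S\|u\|_6^2\qquad\text{for all }u\in Z . \]

\medskip

\textbf{Step 3: conclusion.} By Lemma \ref{lem:split}, $(-\kappa,\nu)$ is contained in a gap $(\alpha,\beta)$, and $\mu(0)=S$. This gap is bounded, because $Q_0(\vp_0)<0$. Lemma \ref{lem:split}(2), together with \eqref{BNball} in $B(y_0,a)$, gives $\mu<S$ in $(\pi^2/(4a^2),\nu)$. By monotonicity this remains true up to $\beta$.

It remains to bound $\beta$ from above. The argument of Step 2, carried out on $\R^3/\Gamma$, shows that the form of $H$ on this torus is at least $\nu\|\cdot\|_2^2$ on a hyperplane. So the second eigenvalue of $H$ on the torus is at least $\nu$. Testing with $\vp_0$ and the first Dirichlet eigenfunction of $B(y_0,a)$, whose supports are disjoint, shows that it is at most $\pi^2/a^2$. Periodic eigenvalues belong to $\sigma(H)$, so $\beta\le\pi^2/a^2$.
\end{proof}

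\subsection{Non-attainment in the lowest gap}
The next argument is due to Druet \cite{Druet} on bounded domains. In the whole space, the final contradiction comes from the fact that $U\notin L^2(\R^3)$.

\begin{prop}\label{prop:hersch}
If $\la<\inf\sigma(H)$ and $\mu(\la)=S$, then \eqref{eq} has no ground state.
\end{prop}

\begin{proof}
Suppose that $u$ is a ground state, so that $\int u^6=S^{3/2}$. Let $\zeta$ be bounded and Lipschitz, with $\int u^6\zeta=0$. Testing \eqref{eq} with $(1+t\zeta)^2u$ gives
\[ Q_\la\big((1+t\zeta)u\big)=S^{3/2}+t^2\int\big(u^2|\nabla\zeta|^2+u^6\zeta^2\big), \]
while
\[ S\|(1+t\zeta)u\|_6^2=S^{3/2}+5t^2\int u^6\zeta^2+O(t^3). \]
By \eqref{coercive} it follows that
\begin{equation}\label{second}
4\int u^6\zeta^2\le\int u^2|\nabla\zeta|^2 .
\end{equation}
By Hersch's lemma \cite{Hersch}, a finite measure without atoms on $\Sph$ can be moved by a conformal map so that its barycentre is $0$. So there are $s>0$ and $y\in\R^3$ such that the four components $\zeta_k$ of $\Pi(s(\cdot-y))$ satisfy $\int u^6\zeta_k=0$. With $\tilde\rho=s\rho(s(\cdot-y))$ we have $\sum\zeta_k^2=1$, $\sum|\nabla\zeta_k|^2=3\tilde\rho^2$ and $\int\tilde\rho^3=2\pi^2$. Summing \eqref{second} over $k$ and using H\"older's inequality, we get
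\[ 4S^{3/2}\le3\int u^2\tilde\rho^2\le3(2\pi^2)^{2/3}\|u\|_6^2=4S^{3/2}. \]
Equality forces $u^2$ to be a positive multiple of $\tilde\rho$. This contradicts $u\in L^2(\R^3)$.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{th:threshold}]
Let $\la_*=\inf\{\la\in I:\mu(\la)<S\}$, with $\la_*=\beta$ if this set is empty. By Proposition \ref{prop:monotone}, for $\la\in I$ we have $\mu(\la)<S$ when $\la>\la_*$, and $\mu(\la)=S$ otherwise. Recall that $c=\frac13\mu^{3/2}$, which is continuous.

For $\la>\la_*$ a ground state exists by Proposition \ref{prop:existence}. The second inequality in \eqref{lower}, applied to it, shows that $c$ is strictly decreasing in $(\la_*,\beta)$. This proves (1). For $\la<\la_*$, the same inequality with $\la'\in(\la,\la_*)$ proves (2). Assertion (3) is Proposition \ref{prop:positivemass}. If $\la_*\in I$, then (3) gives $\max m_{\la_*}\le0$, and (4) follows from Proposition \ref{prop:blowup}.
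\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bounded} and Corollary \ref{cor}]
For the potential of Proposition \ref{prop:example},
\[ \alpha<0\le\la_*\le\frac{\pi^2}{4a^2}<\beta\qquad\text{and}\qquad\frac{\beta-\la_*}{\beta-\alpha}\le\frac{\pi^2}{\kappa a^2}. \]
The last quantity is less than $\delta$ for large $a$, since $\kappa$ does not depend on $a$. Replacing $V$ by $L^2V(L\,\cdot)$ makes the potential $\mathbb Z^3$-periodic and multiplies $\alpha$, $\la_*$ and $\beta$ by $L^2$. This proves (1). Corollary \ref{cor} follows from Theorem \ref{th:threshold}(2), after replacing $V$ by $V-\la$ with $\la\in(\alpha,\la_*)$.

For (2), Sobolev's inequality on each translate of $\cell$ gives
\[ \int wu^2\le C\|w\|_{L^{3/2}(\cell)}\|u\|_{H^1}^2 \]
for all periodic $w\ge0$. So $H-w\to H$ in the norm resolvent sense as $\|w\|_{L^{3/2}(\cell)}\to0$. When this norm is small, $\sigma(H-w)$ therefore avoids any given compact subinterval of $(\alpha,\beta)$, and meets any given neighbourhoods of $\alpha$ and of $\beta$. Hence $H-w$ has a gap $(\alpha',\beta')$ with $|\alpha'-\alpha|+|\beta'-\beta|<\delta$. We take $w$ of small enough norm from Proposition \ref{prop:wells}, with $\Lambda=|\alpha|+|\beta|+\delta$, and apply Proposition \ref{prop:existence}.
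\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lowest}]
If $\la<\operatorname{ess\,inf}V$, then \eqref{coercive} gives $\mu(\la)\ge S$. So $\la_*\ge\operatorname{ess\,inf}V$. In particular $\la_*=\beta$ when $V$ is constant. Otherwise $\la_*<\beta$, by Proposition \ref{prop:bottom}.

By Propositions \ref{prop:existence} and \ref{prop:hersch}, a ground state exists exactly when $\la>\la_*$. If $\max m_\la>0$, then $\la>\la_*$ by Theorem \ref{th:threshold}(3). Conversely, let $\la\in(\la_*,\beta)$. Then $\la_*\in I$ and there is no ground state at $\la_*$, so $\max m_{\la_*}=0$ by Theorem \ref{th:threshold}(4). The mass is strictly increasing in $\la$ by Lemma \ref{lem:mass}, hence $\max m_\la>0$.
\end{proof}

Besides the existence of higher-energy solutions below $\la_*$, two questions remain open in bounded gaps. The first is whether a ground state can exist at the single value $\la=\la_*$; the proof of Proposition \ref{prop:hersch} relies on \eqref{coercive} and does not apply there. The second is whether $\la_*=\beta$ can occur, that is, whether a bounded gap can carry no ground state at all.

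\appendix

\section{Properties of the resolvent and of the mass}\label{app}

Let $Y=(-\Delta+1)^{-1}$, with kernel $Y_x(y)=e^{-|x-y|}/(4\pi|x-y|)$. The dual form of Sobolev's inequality gives
\begin{equation}\label{HLS}
\langle f,Yf\rangle\le\langle f,(-\Delta)^{-1}f\rangle\le S^{-1}\|f\|_{6/5}^2 .
\end{equation}
For $\la$ in a gap $I$, let $q_\la=V-\la-1$. Applying the resolvent identity twice, we obtain
\begin{equation}\label{resolvent}
R_\la=Y+K_\la,\qquad K_\la=YT_\la Y,\qquad T_\la=q_\la R_\la q_\la-q_\la .
\end{equation}
The operator $T_\la$ is bounded and self-adjoint in $L^2$, is smooth in $\la$, and commutes with translations by $\Gamma$.

\begin{lemma}\label{lem:resolvent}
For $1\le s\le2$, the operator $K_\la$ is bounded from $L^s$ to $H^2$, and is norm continuous in $\la\in I$. Moreover $\|R_\la f\|_4\le C\|f\|_{12/11}$ for $f\in L^1\cap L^{6/5}$, with $C$ locally uniform in $\la$.
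\end{lemma}

\begin{proof}
Since $Y_0\in L^1\cap L^2$, Young's inequality shows that $Y$ maps $L^s$ to $L^2$. It also maps $L^2$ to $H^2$, and the first claim follows. For the second, $Y$ maps $L^{12/11}$ to $L^4$ by the Hardy--Littlewood--Sobolev inequality, and $H^2\subset L^4$.
\end{proof}

By \eqref{resolvent}, the kernel of $R_\la$ is $\frac1{4\pi|x-y|}+h_\la(x,y)$, where
\[ h_\la(x,y)=\frac{e^{-|x-y|}-1}{4\pi|x-y|}+\langle Y_x,T_\la Y_y\rangle . \]
The map $x\mapsto Y_x$ is bounded and continuous with values in $L^2$. Hence $h_\la(x,y)$ is continuous in $(\la,x,y)$, and is bounded on $\R^3\times\R^3$ locally uniformly in $\la$. The mass is $m_\la(x)=h_\la(x,x)$, which is continuous and $\Gamma$-periodic.

\begin{lemma}\label{lem:mass}
For each $x$, the function $\la\mapsto m_\la(x)$ is strictly increasing in $I$. Moreover, let $\la_j\to\la\in I$, $x_j\to x_0$ and $\ve_j\to0$, and let $g_j\in L^1\cap L^{6/5}$ converge to $g$ in $L^1$. Then $f_j=\ve_j^{-5/2}g_j((\cdot-x_j)/\ve_j)$ satisfies
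\[ \langle f_j,R_{\la_j}f_j\rangle=\langle f_j,(-\Delta)^{-1}f_j\rangle+\ve_j\,m_\la(x_0)\Big(\int g\Big)^2+o(\ve_j). \]
\end{lemma}

\begin{proof}
Since $\partial_\la q_\la=-1$ and $\partial_\la R_\la=R_\la^2$, we have
\[ \partial_\la m_\la(x)=\|Y_x-R_\la q_\la Y_x\|_2^2 . \]
This is the squared $L^2$ norm of the Green's function, as on bounded domains \cite{CP}. It is positive, because $Y_x$ is unbounded while $R_\la q_\la Y_x\in H^2\subset L^\infty$. For the expansion, a change of variables gives
\[ \iint h_{\la_j}(x,y)f_j(x)f_j(y)\,dx\,dy=\ve_j\iint h_{\la_j}(x_j+\ve_jx,x_j+\ve_jy)\,g_j(x)g_j(y)\,dx\,dy . \]
The functions $h_{\la_j}$ are uniformly bounded, so replacing $g_j$ by $g$ changes the last integral by $o(1)$. Dominated convergence then gives the result.
\end{proof}

\end{document}
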